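# The Join Levels of the Trotter-Weil Hierarchy over an Arbitrary Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating deterministic and codeterministic products over a class of regular languages yields a hierarchy of corners, intersection levels, and join levels. Over the piecewise testable languages this is the Trotter-Weil hierarchy, whose join levels Kufleitner and Lauser decided by means of identities. Place showed that corners and intersection levels are decidable over every decidable base, and he reduced all join levels to the first one.

We characterize the first join level over every base. This gives explicit identities for all join levels over a large family of bases, including all star-free bases and all subvarieties of **DS**. We then show that join levels do not inherit decidability. There is a variety between $\mathbf J$ and $\mathbf R\vee\mathbf L$, defined by one identity of omega-terms, over which every join level is undecidable. For prevarieties, even a covering algorithm for the base does not suffice. As applications, we decide the join levels over every finite base, and those inside two-variable first-order logic with successor, modular, or group predicates.

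## 1 Introduction

The hierarchy of Trotter and Weil [20] exhausts the variety **DA**. Its corners $\mathbf R_m$ and $\mathbf L_m$ arise from the $\mathcal J$-trivial monoids by alternating two Mal'cev products. On the language side, these are the closures under deterministic and codeterministic products [12, 13]. Almeida and Azevedo [3] computed the first join $\mathbf R\vee\mathbf L$. Kufleitner and Lauser [9] gave an identity for every join level $\mathbf R_m\vee\mathbf L_m$, and thus proved decidability. Later, the word problem for omega-terms [11] and the covering problem [7] were solved for this hierarchy.

The construction makes sense over any base $\mathcal C$, and Place [15] studied it in this generality. He proved that corners and intersection levels inherit decidability from $\mathcal C$. He also proved that each join level is the mixed polynomial closure of the previous one, an operation which preserves decidability. This leaves the first join level, which to our knowledge has been computed only for particular bases. Besides [3, 10], Almeida and Weil [5] treated joins involving the non-aperiodic analogue of $\mathbf R$, and Almeida and Escada [4] computed the global of $\mathbf R\vee\mathbf L$. Two questions remain. What is the first join level over a general base? Is it decidable whenever the base is?

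We answer both. Theorem 1 characterizes the first join level with no hypothesis on the base. Under a cancellation hypothesis, the characterization becomes the scheme of identities

$$(sx)^\omega\, s\,(ys)^\omega=(sx)^\omega\, t\,(ys)^\omega\qquad\text{whenever the base satisfies } xs=xt \text{ and } sy=ty .$$

Theorem 2 extends this scheme to all levels, and the identities of [9] are instances of it. The hypothesis holds for all aperiodic varieties and all subvarieties of **DS**. It cannot be dropped, even for a variety generated by a monoid with eleven elements.

The answer to the second question is negative. Theorem 3 gives a variety $\mathbf J\subseteq\mathbf V\subseteq\mathbf R\vee\mathbf L$, defined by a single identity of omega-terms, over which all join levels are undecidable. Theorem 4 gives a prevariety with decidable covering and undecidable first join level. Undecidable joins of decidable varieties go back to Albert, Baldinger, and Rhodes [1]. Here, both factors are consecutive closures of one base, one from the left and one from the right.

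There are two applications. The join levels are decidable over every finite base. They are also decidable over level one of every group-based concatenation hierarchy whose group languages have decidable separation.

From [9, 10] we take the plan of transferring $\mathcal R$- and $\mathcal L$-factorizations between two words and then replacing factors one at a time. Marker positions relative to a homomorphism were used by Place [15]. The additional ingredients are rankers over two-sided ideals, which make markers from the left comparable with markers from the right, and a finiteness argument for their alternations.

## 2 Preliminaries

**Words and Pseudowords.** Let $A$ be a finite alphabet. The empty word is $1$, and $\alpha(u)$ is the set of letters of $u$. The elements of the free profinite monoid $\widehat{A^*}$ are called *pseudowords*, see [2]. This monoid is compact, and every homomorphism from $A^*$ to a finite monoid extends continuously to it. We write $\overline L$ for the closure of a language $L$. Disjoint regular languages have disjoint closures. The pseudowords $u^\omega$ and $u^{\omega-1}$ are the limits of $u^{n!}$ and $u^{n!-1}$.

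**Finite Monoids.** We use Green's relations $\mathcal R,\mathcal L,\mathcal J,\mathcal H$ and their preorders. Finite monoids are *stable*: $x\le_{\mathcal R}y$ and $x\mathrel{\mathcal J}y$ imply $x\mathrel{\mathcal R}y$, and dually. An element is *regular* if it is $\mathcal J$-equivalent to an idempotent. It is then $\mathcal R$-equivalent to an idempotent and $\mathcal L$-equivalent to an idempotent.

The varieties of $\mathcal J$-, $\mathcal R$-, and $\mathcal L$-trivial monoids are $\mathbf J$, $\mathbf R$, and $\mathbf L$. A monoid is in **DS** if its regular $\mathcal J$-classes are semigroups, and in **DA** if they are aperiodic semigroups. If $e=u^\omega$ and $\alpha(w)\subseteq\alpha(u)$, then $ewe\mathrel{\mathcal H}e$ holds in **DS** and $ewe=e$ holds in **DA** [2].

**Prevarieties.** A *prevariety* $\mathcal C$ is a Boolean algebra of regular languages over $A$ which is closed under residuals. A variety of finite monoids gives a prevariety over each alphabet, and we denote both by the same symbol. We write $u\equiv_{\mathcal C}v$, or say that $u=v$ holds *modulo* $\mathcal C$, if the pseudowords $u,v$ lie in the same sets $\overline L$ with $L\in\mathcal C$.

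From now on, $\varphi:A^*\to M$ is a homomorphism onto a finite monoid. It is a *$\mathcal C$-morphism* if all languages it recognizes are in $\mathcal C$, or equivalently, if $u\equiv_{\mathcal C}v$ implies $\varphi(u)=\varphi(v)$. A language is in $\mathcal C$ if and only if its syntactic homomorphism is a $\mathcal C$-morphism. Any finite set of languages in $\mathcal C$ is recognized by one $\mathcal C$-morphism. The languages recognized by a surjective homomorphism $\eta$ onto a finite monoid form a finite prevariety $\mathcal C_\eta$, and every finite prevariety has this form.

We call $\mathcal C$ *decidable* if its membership problem is. A *$\mathcal C$-pair* is a pair $(\varphi(u),\varphi(v))$ with $u\equiv_{\mathcal C}v$. A set $P\subseteq M$ is *pointlike* if every $\mathcal C$-morphism has a class whose image under $\varphi$ contains $P$. The *separation* and *covering* problems for $\mathcal C$ amount to computing the pairs and the pointlike sets, respectively.

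**The Hierarchy.** A *monomial* over $\mathcal C$ is a language $K_0a_1K_1\cdots a_kK_k$ with $K_i\in\mathcal C$ and $a_i\in A$. It is *deterministic* if each $K_0a_1\cdots K_{i-1}a_i$ is prefix-free. *Codeterministic* monomials are dual. Their Boolean closures are $\mathcal C^{det}$ and $\mathcal C^{codet}$. We set $\mathbf R_1(\mathcal C)=\mathbf L_1(\mathcal C)=\mathcal C$ and

$$\mathbf R_{m+1}(\mathcal C)=\mathbf L_m(\mathcal C)^{det},\qquad \mathbf L_{m+1}(\mathcal C)=\mathbf R_m(\mathcal C)^{codet},\qquad \mathbf W_m(\mathcal C)=\mathbf R_m(\mathcal C)\vee\mathbf L_m(\mathcal C),$$

where $\vee$ is the Boolean closure of the union. The *join levels* are the $\mathbf W_m(\mathcal C)$ with $m\ge2$. The base $\mathbf J$ gives the Trotter-Weil hierarchy; in particular, $\mathbf J^{det}=\mathbf R$ and $\mathbf J^{codet}=\mathbf L$.

**Proposition 1 (Place [15])** *Let $\mathcal C$ be a prevariety.*

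1. *The class $\mathcal C^{det}$ is a prevariety, and $\varphi$ is a $\mathcal C^{det}$-morphism if and only if $\varphi(s^{\omega+1})=\varphi(s^\omega t)$ whenever $s\equiv_{\mathcal C}t$. The dual holds for $\mathcal C^{codet}$. Both classes are decidable if $\mathcal C$ is.*
2. *For $m\ge2$, the homomorphism $\varphi$ is a $\mathbf W_{m+1}(\mathcal C)$-morphism if and only if it identifies $(sx)^\omega s(ys)^\omega$ and $(sx)^\omega t(ys)^\omega$ for all $x,y$ and all $s,t$ which are equal modulo $\mathbf W_m(\mathcal C)$. If $\mathbf W_m(\mathcal C)$ is decidable, then so is $\mathbf W_{m+1}(\mathcal C)$.*

The second item combines Place's results on mixed polynomial closure. By the first item, both closure operations are idempotent. Since $\mathbf W_m(\mathcal C)\subseteq\mathbf R_{m+1}(\mathcal C)\cap\mathbf L_{m+1}(\mathcal C)$, it follows that $\mathbf W_{m+1}(\mathcal C)=\mathbf W_2(\mathbf W_m(\mathcal C))$.

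## 3 Identities for the Corners

We begin with the identities which hold on one side.

**Lemma 1** *The following statements and their duals hold.*

1. *If $xs\equiv_{\mathcal C}xt$, then $(sx)^\omega s=(sx)^\omega t$ modulo $\mathcal C^{det}$.*
2. *If $e$ is an idempotent pseudoword, $eu\equiv_{\mathcal C}ev$, and $euz\equiv_{\mathcal C}e$ for some $z$, then $eu=ev$ modulo $\mathcal C^{det}$.*

*Proof:* We compute modulo $\mathcal C^{det}$. Proposition 1 gives $(xs)^{\omega+1}=(xs)^\omega xt$. Multiplying on the left by $s(xs)^{\omega-1}$ proves (1). For (2), Proposition 1 gives $e=euz$. Hence $eu=(euz)^\omega eu=(euz)^\omega ev=ev$ by (1). □

We say that $\varphi$ *satisfies* (E), respectively (U), *modulo* $\mathcal C$ if it identifies the two sides of

$$(sx)^\omega s(ys)^\omega=(sx)^\omega t(ys)^\omega\qquad\text{whenever } xs\equiv_{\mathcal C}xt\text{ and }sy\equiv_{\mathcal C}ty,\tag{E}$$

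$$s^{\omega+1}=s^\omega t s^\omega\qquad\text{whenever }s\equiv_{\mathcal C}t.\tag{U}$$

By Lemma 1, every $\mathbf W_2(\mathcal C)$-morphism satisfies (E). Setting $x=y=1$ shows that (E) implies (U).

**Lemma 2** *Let $p,q\in M$.*

1. *Suppose that $\varphi$ satisfies (U) and $s\equiv_{\mathcal C}t$. Then $p\varphi(s)\mathrel{\mathcal R}p$ if and only if $p\varphi(t)\mathrel{\mathcal R}p$, and dually.*
2. *Suppose that $\varphi$ satisfies (E), that $xs\equiv_{\mathcal C}xt$, and that $sy\equiv_{\mathcal C}ty$. If $p\varphi(xs)\mathrel{\mathcal R}p$ and $\varphi(sy)q\mathrel{\mathcal L}q$, then $p\varphi(xsy)q=p\varphi(xty)q$.*

*Proof:* If $p\varphi(sz)=p$, then $p=p\varphi\bigl((sz)^\omega tz(sz)^\omega\bigr)=p\varphi\bigl(tz(sz)^\omega\bigr)$. This shows (1). For (2), choose $z,z'$ with $p\varphi(xsz)=p$ and $\varphi(z'sy)q=q$. Then $p\varphi(x)=p\varphi(x(szx)^\omega)$ and $\varphi(y)q=\varphi((yz's)^\omega y)q$. Now apply (E) with $zx$ and $yz'$ in place of $x$ and $y$. □

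## 4 Rankers

In this section we fix a homomorphism $\eta:A^*\to N$ onto a finite monoid. The positions of a word $w$ are $0,\dots,|w|+1$, and the two *ends* $0$ and $|w|+1$ carry the empty word. We write $w[i,j]$, $w(i,j]$, and so on for the factor at an interval of positions. For a two-sided ideal $I$ of $N$ with $1\notin I$, let

$$\mathsf X_I(w,i)=\min\{j\le|w| : i<j,\ \eta(w(i,j])\in I\},\qquad \mathsf Y_I(w,j)=\max\{i\ge1 : i<j,\ \eta(w[i,j))\in I\}.$$

An *X-ranker* of *depth* $k$ is a sequence $r=\mathsf X_{I_1}\cdots\mathsf X_{I_k}$, executed from left to right starting at $0$. If it is defined on $w$, then the resulting position $r(w)$ is an *X-position*. It is the last position of the shortest prefix of $w$ in the ideal $\eta^{-1}(I_1)\cdots\eta^{-1}(I_k)$. *Y-rankers* and *Y-positions* are dual. The two ends are named by rankers of depth $0$ which count as both X- and Y-rankers. The ideals $A^*aA^*$ give the usual rankers [21] without changes of direction.

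We call $j$ a *drop from* $i$ if $j=\mathsf X_I(w,i)$ for some $I$. Since $\mathcal R$ is a left congruence and $N$ is stable, this holds if and only if

$$x\,\eta(w(i,j])<_{\mathcal R}x\,\eta(w(i,j))\quad\text{for some }x\in N,\tag{1}$$

and then it holds with $x=1$. Thus a drop $j$ from $i$ is also a drop from every $i'$ with $i\le i'<j$, and its letter is not mapped to a unit. *Left drops* are dual.

Write $u\approx_n v$ if $u$ and $v$ belong to the same deterministic and the same codeterministic monomials over $\mathcal C_\eta$ with at most $2n$ marked letters. This equivalence has finite index, and its classes are in $\mathbf W_2(\mathcal C_\eta)$. The next lemma extends [9, Lemma 3].

**Lemma 3** *Let $u\approx_nv$, and let $r,r'$ be rankers of depth at most $n$ which are defined on $u$. Then both are defined on $v$, they reach the same letters, and $r(v),r'(v)$ are in the same order as $r(u),r'(u)$. If both are X-rankers or both are Y-rankers, then the factors of $u$ and $v$ between these positions have the same image under $\eta$.*

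*Proof:* Let $0=i_0<\dots<i_k$ with $k\le2n$ be positions of $u$, each a drop from its predecessor. Let $a_j$ be the letter at $i_j$, and let $K_0,\dots,K_k$ be the $\eta$-classes of the factors around these letters. By (1), each $K_{j-1}a_j$ is prefix-free. So $K_0a_1\cdots a_kK_k$ is deterministic and contains $v$. Thus $v$ has a corresponding sequence of positions, with the same letters and the same $\eta$-values in between.

The positions visited by two X-rankers form such a sequence. Whether $j=\mathsf X_I(w,i)$ depends only on $\eta(w(i,j))$ and $\eta(w(i,j])$, so the rankers visit the corresponding positions of $v$. Together with the dual argument, this proves everything except the comparison of an X-ranker $r$ with a Y-ranker $r'=\mathsf Y_{J_1}\cdots\mathsf Y_{J_l}$, both of positive depth.

We have $i\le r'(w)$ if and only if $w[i,|w|]\in\eta^{-1}(J_l)\cdots\eta^{-1}(J_1)$. Suppose $i=r(u)\le r'(u)$. Then $\mathsf X_{J_l}\cdots\mathsf X_{J_1}$ can be executed from $i-1$. Its first position is $i$ or a drop from $i$. So the positions of $r$ and of this run form a sequence as above. Transferring it to $v$ gives $r(v)\le r'(v)$. Starting the run at $i$ shows in the same way that $r(u)<r'(u)$ implies $r(v)<r'(v)$. The converses follow by exchanging $u$ and $v$. □

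The following replacement argument is the one used in [9, Lemma 8] and, for general bases, in [15].

**Lemma 4** *Let $\varphi$ satisfy (E) modulo $\mathcal C_\eta$. Let $w=w_0a_1w_1\cdots a_\ell w_\ell$, where the $a_i$ include all X- and Y-positions of depth less than $|M|$ other than the ends. If $w'=w_0'a_1w_1'\cdots a_\ell w'_\ell$ and $\eta(w_i')=\eta(w_i)$ for all $i$, then $\varphi(w')=\varphi(w)$.*

*Proof:* The rankers of depth less than $|M|$ behave in the same way on both factorizations. Let $i_1<\dots<i_k$ be the positions at which the images under $\varphi$ of the prefixes of $w'$ change their $\mathcal R$-class, and let $i_0=0$. Then $k<|M|$.

Each $i_j$ is a drop from $i_{j-1}$. Otherwise $\eta(w'(i_{j-1},i_j]\,z)=\eta(w'(i_{j-1},i_j))$ for some word $z$, and by Lemma 2(1) the $\mathcal R$-class would not change at $i_j$. Hence all $i_j$ are among the displayed positions. Dually, so are the positions at which the suffixes of $w$ change their $\mathcal L$-class.

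Now replace $w_i$ by $w_i'$ for $i=0,\dots,\ell$ in this order. In each step, the left context $p$ satisfies $p\varphi(w_i')\mathrel{\mathcal R}p$ and the right context $q$ satisfies $\varphi(w_i)q\mathrel{\mathcal L}q$. By Lemma 2, the image does not change. □

X- and Y-positions may alternate arbitrarily often. Along a subsequence of any sequence of words, however, the number of alternations does not depend on the depth.

**Lemma 5** *For every infinite sequence of words there is $d\in\mathbb N$ with the following property. For every $D\in\mathbb N$, infinitely many terms $w$ of the sequence have positions*

$$0=p_0=q_0<p_1\le q_1<\dots<p_k=q_k=|w|+1$$

*such that:*

1. *each $p_i$ is an X-position and each $q_i$ is a Y-position of depth at most $d$;*
2. *no X- or Y-position of depth at most $D$ lies strictly between $q_{i-1}$ and $p_i$;*
3. *if $p_i<q_i$, then among the positions of depth at most $D$ in $[p_i,q_i]$, every X-position is strictly smaller than every Y-position.*

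*Proof:* There are countably many rankers. After passing to a subsequence, each ranker is eventually defined or eventually undefined, and the order of any two eventually defined rankers is eventually constant. Identifying rankers which eventually coincide, we obtain a linear order consisting of *X-points* and *Y-points*. A point can be of both kinds.

By Higman's lemma [8], in every infinite sequence of X-rankers some term is a scattered subword of a later term. The position of the earlier term is then at most that of the later one. So the X-points are well-ordered. Dually, there is no infinite ascending chain of Y-points.

A *gap* is a pair $q<p$ of a Y-point and an X-point with no point in between. There are only finitely many gaps, since otherwise there would be an infinite monotone sequence of them. If a Y-point $q'$ is smaller than an X-point $p'$, then $[q',p']$ contains a gap: take the largest Y-point $q<p'$ and the least X-point $p>q$. Hence the gaps $(q_{i-1},p_i)$ cut the order into intervals $[p_i,q_i]$ in which no Y-point is strictly smaller than an X-point.

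Suppose that $[p_i,q_i]$ contains a point $o$ of both kinds and $o<q_i$. Then $q_i$ is not an X-point. So it is not an end, and its letter is not mapped to a unit. If $I$ is the ideal of non-units, then $\mathsf X_I$ leads from $o$ to an X-point in $(o,q_i]$, a contradiction. Thus $o=q_i$, and dually $o=p_i$. In particular, the first and the last interval are single points.

Choose $d$ large enough for the rankers naming the $p_i$ and $q_i$. For every $D$, all late terms of the subsequence have the stated properties. □

## 5 The First Join Level

Let $\pi:M\to N$ be a homomorphism. A *ladder* for $\pi$ consists of elements $g_0,\dots,g_k$, $h_0,\dots,h_k$, $s_1,\dots,s_k$, $t_1,\dots,t_k$ of $M$ such that:

- (L1) each $g_i$ is regular, $g_i\mathrel{\mathcal H}h_i$, $g_0=h_0$, and $g_k=h_k$;
- (L2) $g_{i-1}s_i\mathrel{\mathcal R}g_{i-1}$ and $s_ig_i\mathrel{\mathcal L}g_i$ for $1\le i\le k$;
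- (L3) $\pi(g_{i-1}s_i)=\pi(h_{i-1}t_i)$ and $\pi(s_ig_i)=\pi(t_ih_i)$ for $1\le i\le k$.

The ladder is *balanced* if $g_0s_1g_1\cdots s_kg_k=h_0t_1h_1\cdots t_kh_k$.

**Proposition 2** *Let $\pi:M\to N$ be surjective and let $\eta=\pi\circ\varphi$. Then $\varphi$ is a $\mathbf W_2(\mathcal C_\eta)$-morphism if and only if every ladder for $\pi$ is balanced.*

*Proof:* First, let $\varphi$ be a $\mathbf W_2(\mathcal C_\eta)$-morphism and consider a ladder. Choose idempotents $e_i\mathrel{\mathcal R}g_i\mathrel{\mathcal L}f_i$ and lift them to idempotent pseudowords $\hat e_i,\hat f_i$. Lift $g_i$ and $h_i$ to elements of $\hat e_i\widehat{A^*}\hat f_i$, using a common lift for $i=0$ and for $i=k$. Lift $s_i$ and $t_i$ arbitrarily. Lemma 1(2) gives $\hat g_{i-1}\hat s_i=\hat h_{i-1}\hat t_i$ modulo $\mathcal C_\eta^{det}$, and dually $\hat s_i\hat g_i=\hat t_i\hat h_i$ modulo $\mathcal C_\eta^{codet}$. So the two lifted products agree modulo both classes, and the ladder is balanced.

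Conversely, suppose that all ladders are balanced. The ladders with $k=1$, $g_0=\varphi((sx)^\omega)$, and $g_1=\varphi((ys)^\omega)$ show that $\varphi$ satisfies (E) modulo $\mathcal C_\eta$. We note two consequences.

- (a) If $e$ is idempotent, $x\le_{\mathcal J}e$, and $\pi(e)\le_{\mathcal J}\pi(x)$, then $x\mathrel{\mathcal J}e$. Indeed, $\pi(e)=\pi(yxz)$ for some $y,z$, and (U) gives $e=eyxze$.
- (b) If $g$ is regular, $g\mathrel{\mathcal H}h$, and $\pi(g)=\pi(h)$, then $g=h$. Indeed, for idempotents $e\mathrel{\mathcal R}g\mathrel{\mathcal L}f$, Lemma 2(2) gives $g=egf=ehf=h$.

Assume that $\varphi$ is not a $\mathbf W_2(\mathcal C_\eta)$-morphism. Then for every $n$ there are words $u_n\approx_nv_n$ with $\varphi(u_n)\ne\varphi(v_n)$. Apply Lemma 5 to the sequence $(u_n)$ with $D=d+|M|$. Fix $n\ge D$ such that $u=u_n$ has the positions given by the lemma, and let $v=v_n$. From now on, X- and Y-positions have depth at most $D$. By Lemma 3 they occur in $v$ in the same order, and we give them the same names in both words.

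**The factorizations.** Write

$$u=G_0S_1G_1\cdots S_kG_k,\qquad v=H_0T_1H_1\cdots T_kH_k,$$

where $G_i,H_i$ are the factors at $[p_i,q_i]$ and $S_i,T_i$ are the factors at $(q_{i-1},p_i)$. Lemma 3 gives

$$\eta(G_{i-1}S_i)=\eta(H_{i-1}T_i),\qquad\eta(S_iG_i)=\eta(T_iH_i).\tag{2}$$

Call $i$ *thin* if $p_i=q_i$, and *wide* otherwise. The indices $0$ and $k$ are thin. If $i$ is thin, then $G_i=H_i$. If $i-1$ or $i$ is thin, then $q_{i-1}$ and $p_i$ are positions of a common kind, and so $\eta(S_i)=\eta(T_i)$.

**Wide indices.** Let $i$ be wide, and let $p$ be an X-position in $[p_i,q_i]$. There is no Y-position in $(q_{i-1},p]$, and hence no left drop from $q_i$ in this interval. The dual of (1) yields

$$\eta(S_iG_i)\mathrel{\mathcal L}\eta(G_i)\mathrel{\mathcal L}\eta(u(p,q_i]).$$

Symmetrically, $\eta(G_iS_{i+1})\mathrel{\mathcal R}\eta(G_i)$. Together with (2), this gives $\eta(H_i)\ge_{\mathcal J}\eta(G_i)$.

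Let $I$ be the ideal generated by $\eta(G_i)$. It does not contain $1$, because the letter at $q_i$ is not mapped to a unit. Since $\eta(u(p,q_i])\in I$, the instruction $\mathsf X_I$ leads from $p$ to a position at most $q_i$. Applying it $|M|$ times from $p_i$, we obtain X-positions $p_i=p^0<\dots<p^{|M|}$ in $[p_i,q_i]$. Let $U_i=u[p^0,p^{|M|}]$.

Two of the words $u[p^0,p^j]$ have the same image under $\varphi$. The factor between them generates an idempotent $e$ with $\varphi(U_i)\le_{\mathcal J}e$ and $\pi(e)\in I$. By (a),

$$\varphi(W)\mathrel{\mathcal J}e\quad\text{for every word $W$ with factor $U_i$ and }\eta(W)\ge_{\mathcal J}\eta(G_i).\tag{3}$$

In particular, $\varphi(G_i)$ is regular, and $U_i$, $S_iG_i$, and $G_iS_{i+1}$ are mapped into its $\mathcal J$-class. Dually, $G_i$ has a suffix $U_i'$ which starts at a Y-position and satisfies $\varphi(U_i')\mathrel{\mathcal J}\varphi(G_i)$. By Lemma 5(3), the words $U_i$ and $U_i'$ do not overlap.

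**Modifying $v$.** For every wide $i$, replace the prefix and the suffix of $H_i$ corresponding to $U_i$ and $U_i'$ by these two words, and call the result $H_i'$. Also replace $T_i$ by $S_i$ whenever $i-1$ or $i$ is thin. Let $v'$ be the new word. Between consecutive ranker positions, a factor has been changed only if these positions are of a common kind. By Lemma 3, each such change preserves the image under $\eta$. Hence $\eta(H_i')=\eta(H_i)$, and Lemma 4 gives $\varphi(v')=\varphi(v)$.

Let $s_i=\varphi(S_i)$ and $t_i=\varphi(T_i)$. For wide $i$, let $g_i=\varphi(G_i)$ and $h_i=\varphi(H_i')$. By (3) and stability,

$$g_i\mathrel{\mathcal R}\varphi(U_i)\mathrel{\mathcal R}h_i,\qquad g_i\mathrel{\mathcal L}\varphi(U_i')\mathrel{\mathcal L}h_i,\qquad g_is_{i+1}\mathrel{\mathcal R}g_i,\qquad s_ig_i\mathrel{\mathcal L}g_i .$$

Suppose that $i$ is wide and $i-1$ is thin. Then (2) gives $\pi(s_ig_i)=\pi(s_ih_i)$. Choose $z$ with $zs_ig_i=g_i$. Since $h_i\in g_iM$, we also have $zs_ih_i=h_i$. Thus $\pi(g_i)=\pi(h_i)$, and $g_i=h_i$ by (b). Symmetrically, $g_i=h_i$ if $i+1$ is thin.

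So every maximal interval of wide indices yields a ladder, and this ladder is balanced. Outside these intervals, $u$ and $v'$ coincide. Therefore $\varphi(u)=\varphi(v')=\varphi(v)$, a contradiction. □

**Theorem 1** *Let $\mathcal C$ be any prevariety. Then $\varphi$ is a $\mathbf W_2(\mathcal C)$-morphism if and only if there is a $\mathcal C$-morphism $\eta:A^*\to N$ such that every ladder for the projection $(\varphi\times\eta)(A^*)\to N$ is balanced.*

*Proof:* Each language in $\mathbf W_2(\mathcal C)$ is built from finitely many languages of $\mathcal C$. Hence $\varphi$ is a $\mathbf W_2(\mathcal C)$-morphism if and only if $\varphi\times\eta$ is a $\mathbf W_2(\mathcal C_\eta)$-morphism for some $\mathcal C$-morphism $\eta$. Now apply Proposition 2. □

## 6 Identities for the Join Levels

For most familiar bases, ladders with $k=1$ suffice. We call $\mathcal C$ *$\mathcal H$-cancellative* if, in the monoid $\widehat{A^*}/{\equiv_{\mathcal C}}$, the relations $g\mathrel{\mathcal H}h$, $xg=xh$, and $gy=hy$ together imply $g=h$.

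**Lemma 6** *The prevariety $\mathcal C$ is $\mathcal H$-cancellative in each of the following cases.*

1. *There is a prevariety $\mathcal G\subseteq\mathcal C$ of group languages such that $z\equiv_{\mathcal G}1$ implies $z^{\omega+1}\equiv_{\mathcal C}z^\omega$. This includes every prevariety of star-free languages.*
2. *$\mathcal C$ is given by a subvariety of* **DS**.

*Proof:* We compute modulo $\mathcal C$. Let $g\mathrel{\mathcal H}h=gz$ and $xg=xh$. In every finite quotient, right multiplication by $z$ permutes the $\mathcal H$-class of $g$. So $gz^\omega=g$, and it suffices to show $z^{\omega+1}=z^\omega$.

In case (1), this follows because $xgz=xg$ implies $z\equiv_{\mathcal G}1$. In case (2), we may erase all letters outside $\alpha(z)$ from this identity. We obtain $pz=p$ with $\alpha(p)\subseteq\alpha(z)$. Let $e=z^\omega$. Both $epe$ and $z^{\omega+1}$ lie in the maximal subgroup at $e$, and $epe\cdot z^{\omega+1}=epe$. Thus $z^{\omega+1}=e$. □

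Let $u_1=s$ and $v_1=t$, and for $i\ge1$ let

$$u_{i+1}=(u_ix_i)^\omega\,u_i\,(y_iu_i)^\omega,\qquad v_{i+1}=(u_ix_i)^\omega\,v_i\,(y_iu_i)^\omega.$$

A choice of pseudowords $s,t,x_i,y_i$ is *admissible* if $x_1s\equiv_{\mathcal C}x_1t$ and $sy_1\equiv_{\mathcal C}ty_1$.

**Theorem 2** *Let $\mathcal C$ be $\mathcal H$-cancellative and let $m\ge2$. Then $\varphi$ is a $\mathbf W_m(\mathcal C)$-morphism if and only if $\varphi(u_m)=\varphi(v_m)$ for all admissible choices.*

Over the base $\mathbf J$, the identity of [9] is the instance $s=z$, $t=1$, $x_1=x(zx)^{\omega-1}$, $y_1=(yz)^{\omega-1}y$.

*Proof:* Necessity follows from Lemma 1 by induction on $m$. For sufficiency, we start with $m=2$, so that $\varphi$ satisfies (E) modulo $\mathcal C$.

For each $\mathcal C$-morphism $\eta$, the quadruples $(x,s,t,y)$ violating (E) modulo $\mathcal C_\eta$ form a closed set. These sets form a directed family with empty intersection. By compactness, $\varphi$ satisfies (E) modulo $\mathcal C_{\eta_0}$ for some $\mathcal C$-morphism $\eta_0$. In the same way, there is a $\mathcal C$-morphism $\eta$ refining $\eta_0$ such that

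$$\eta(g)\mathrel{\mathcal H}\eta(h),\quad\eta(xg)=\eta(xh),\quad\eta(gy)=\eta(hy)\quad\Longrightarrow\quad\eta_0(g)=\eta_0(h).$$

Consider a ladder in the image of $\varphi\times\eta$, and represent its elements by words. For $i\ge1$ let $x=g_0s_1\cdots g_{i-1}s_i$. The first equation of (L3) gives $\eta(x)=\eta(h_0t_1\cdots h_{i-1}t_i)$. The second equation then gives $\eta(xg_i)=\eta(xh_i)$. Together with the dual argument, this shows $\eta_0(g_i)=\eta_0(h_i)$ for all $i$.

Choose idempotents $e_i\mathrel{\mathcal R}\varphi(g_i)\mathrel{\mathcal L}f_i$. Lemma 2(2) with $p=e_i$ and $q=f_i$ gives $\varphi(g_i)=\varphi(h_i)$. Moreover, $\eta_0(g_{i-1}s_i)=\eta_0(g_{i-1}t_i)$ and $\eta_0(s_ig_i)=\eta_0(t_ig_i)$. The same lemma with $p=e_{i-1}$ and $q=f_i$ gives $\varphi(g_{i-1}s_ig_i)=\varphi(g_{i-1}t_ig_i)$. So the two products of the ladder have the same image under $\varphi$. By (L3) they have the same image under $\eta$. Theorem 1 now proves the case $m=2$.

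The induction step follows the idea of [9, Lemma 6]. Let $\varphi$ satisfy the identities of level $m+1$. Setting all $x_i=y_i=1$ shows that it satisfies (U) modulo $\mathcal C$. Let $\sim$ be the congruence on $M$ generated by the pairs $(\varphi(u_m),\varphi(v_m))$ for admissible choices. By induction, $A^*\to M/{\sim}$ is a $\mathbf W_m(\mathcal C)$-morphism. In view of Proposition 1(2), it suffices to show that $a\sim b$, $pa\mathrel{\mathcal R}p$, and $aq\mathrel{\mathcal L}q$ imply $paq=pbq$.

The elements $a$ and $b$ are connected by steps which exchange $c\varphi(u_m)c'$ and $c\varphi(v_m)c'$. Since $u_m\equiv_{\mathcal C}v_m$, Lemma 2(1) shows that every step preserves the $\mathcal R$- and the $\mathcal L$-condition. For each step we can therefore choose $x_m,y_m$ with $pc\,\varphi(u_mx_m)=pc$ and $\varphi(y_mu_m)\,c'q=c'q$. Then $\varphi(u_{m+1})=\varphi(v_{m+1})$ gives $pc\varphi(u_m)c'q=pc\varphi(v_m)c'q$. □

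Without the cancellation hypothesis, longer ladders are needed.

**Proposition 3** *There is a variety $\mathbf V$, generated by a monoid with eleven elements, such that (E) does not characterize $\mathbf W_2(\mathbf V)$.*

*Proof:* Let $\mathbf V$ be generated by the monoid $N$ of the $2\times2$ matrices $0$, $1$, $\operatorname{diag}(-1,1)$, and $\pm E_{ij}$, where the $E_{ij}$ are the matrix units. Every element of $N$ is diagonal or has square zero. Over $\{a,b,b',c\}$, let

$$\sigma=abb',\qquad\tau=bab',\qquad z=a^2b^2b'^2,\qquad g=(c\,\sigma^2\tau^2c)^\omega.$$

Under any evaluation in $N$, either $z=0$ or $a,b,b'$ are diagonal. Likewise, either $g=0$ or $c,\sigma,\tau$ are diagonal. Hence $\mathbf V$ satisfies $z\sigma=z\tau$ and $\sigma z=\tau z$, as well as $(g\sigma)^2=(g\tau)^2=(\sigma g)^2=(\tau g)^2=g$. By Lemma 1, both $\mathbf V^{det}$ and $\mathbf V^{codet}$ satisfy

$$(\sigma z)^\omega\,\sigma\; g\sigma g\;\sigma\,(z\sigma)^\omega=(\sigma z)^\omega\,\tau\; g\tau g\;\tau\,(z\sigma)^\omega.\tag{4}$$

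Let $\eta$ map $a,b,b',c$ to $\operatorname{diag}(-1,1),E_{12},E_{21},1$. Then $\eta(\sigma)=-E_{11}$ and $\eta(\tau)=\eta(g)=E_{11}$. Let $K$ consist of the words with at least two $c$'s in which the factor between the first and the last $c$ is mapped to $E_{11}$. This language separates the two sides of (4), so $K\notin\mathbf W_2(\mathbf V)$.

We show that its syntactic homomorphism satisfies (E). It suffices to compare $p(sx)^ns(ys)^nq$ and $p(sx)^nt(ys)^nq$ for $n\ge2$ and words with $\eta(xs)=\eta(xt)$, $\alpha(xs)=\alpha(xt)$, and $\alpha(sy)=\alpha(ty)$. If $s$ or $t$ contains $c$, then so do $sx$ and $ys$. So the middle factor contains neither the first nor the last $c$. If it is not between them, it has no effect on membership in $K$. If it is between them, the first $c$ lies in $psx$. Then the $x$ preceding the middle factor is also between them, and $\eta(xs)=\eta(xt)$ applies. □

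## 7 Undecidable Join Levels

Let $B$ be an alphabet, let $c,d$ be new letters, and write $B_c=B\cup\{c\}$ and $B_d=B\cup\{d\}$. In the manner of the separating languages of [9], we set

$$T(L)=B_c^*\,c\,L\,d\,B_d^*\qquad\text{for regular }L\subseteq B^*.$$

**Lemma 7** *Let $\mathcal C$ be a prevariety over $B\cup\{c,d\}$ containing $B_c^*$ and $B_d^*$.*

1. *If $L_1,L_2\subseteq B^*$ and both $B_c^*cL_1$ and $L_2dB_d^*$ are in $\mathcal C$, then $T(L_1\cap L_2)\in\mathbf W_2(\mathcal C)$.*
2. *Let $s\in\overline L$, $t\in\widehat{B^*}\setminus\overline L$, $x\in\overline{B_c^*c}$, and $y\in\overline{dB_d^*}$. If $xs\equiv_{\mathcal C}xt$ and $sy\equiv_{\mathcal C}ty$, then $T(L)\notin\mathbf W_2(\mathcal C)$.*

*Proof:* The language in (1) is the intersection of the deterministic monomial $(B_c^*cL_1)\,d\,B_d^*$ and the codeterministic monomial $B_c^*\,c\,(L_2dB_d^*)$. In (2), the two sides of (E) lie in the closures of the disjoint languages $T(L)$ and $T(B^*\setminus L)$. □

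We use the classical description of Turing machines by rewriting rules. Fix disjoint recursively enumerable sets $P_+,P_-\subseteq\mathbb N$ which no recursive set separates. Take a deterministic one-tape machine which accepts the unary input $\mathtt I^n$ for $n\in P_+$ and halts rejecting for $n\in P_-$. Its configurations are words $\vdash x\,\#\,q\,y\dashv$, where $\#$ marks the head and $q$ is the state. The initial configuration is $z_n={\vdash}\#q_0\mathtt I^n{\dashv}$.

We normalize the machine as follows. It keeps a copy of the input on a second track. Configurations never become shorter until it has decided to accept. It then enters a separate set of states, which it never leaves, cleans up, and halts in $z_n'={\vdash}\#q_+\mathtt I^n{\dashv}$.

Let $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ consist of all symbols other than $\#$. The steps are given by finitely many rules $\ell\#r\to\ell'\#r'$ with $\ell,\ell',r,r'\in\Gamma^+$, which preserve configurations in both directions. By adding context, we may assume that $r$ and $r'$ end with the same symbol. Let $Z_n$ be the set of configurations obtained from $z_n$ by applying rules in both directions.

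If $n\in P_+$, then $z_n'\in Z_n$. If $n\in P_-$, then by determinism $Z_n$ consists of the configurations which lead to one rejecting configuration. None of them is longer than that configuration. So in this case $Z_n$ is finite and $z_n'\notin Z_n$.

Let $B=\{a,b\}$. We encode symbols by the omega-terms $\kappa(\gamma_i)=ba^ib$ and $\kappa(\#)=a^\omega b^\omega a$. With $h=k+3$, a configuration $x\#y$ gives the language

$$\langle x\#y\rangle=\kappa(x)\;a^ha^*\,b^hb^*\,a\;\kappa(y).$$

These languages are pairwise disjoint, and $\kappa(z)\in\overline{\langle z\rangle}$. For a set $Z$ of configurations, let $\langle Z\rangle$ be the union of the $\langle z\rangle$ with $z\in Z$.

**Lemma 8** *Let $\rho=\ell\#r$ and $\rho'=\ell'\#r'$ with $\ell,\ell',r,r'\in\Gamma^+$. Let $Z$ be a finite set of configurations closed under exchanging $\rho$ and $\rho'$. Then $\langle Z\rangle$ is piecewise testable. If $r$ and $r'$ end with the same symbol, the syntactic monoid of $B_c^*c\langle Z\rangle$ satisfies $\kappa(\rho)=\kappa(\rho')$. If $\ell$ and $\ell'$ begin with the same symbol, the same holds for $\langle Z\rangle dB_d^*$.*

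*Proof:* The words of $\langle Z\rangle$ have a bounded number of blocks of equal letters. Exactly two blocks are *long*, that is, of length at least $h$. In the syntactic monoid of $\langle Z\rangle$ we have $a^h=a^{h+1}$ and $b^h=b^{h+1}$, and $w^\omega$ is a zero whenever $w$ contains both letters. So this monoid is $\mathcal J$-trivial.

Substitute words $u,v\in B^*$ for $a,b$ and a large integer for $\omega$. We claim that the two sides of $\kappa(\rho)=\kappa(\rho')$ become syntactically equivalent for $\langle Z\rangle$. If $u$ and $v$ are powers of the same letter, both sides are empty or both are long powers of this letter.

Otherwise, suppose that one side, say the first, occurs in a word of $\langle z\rangle$ with $z\in Z$. Since the number of blocks is bounded, $u$ and $v$ are nonempty powers of different letters. The order of the long blocks forces $u\in a^+$ and $v\in b^+$. The long $b$-block is followed by $aba$, which forces $u=a$ and $v=b$. The words $ba^ib$ form a prefix code and a suffix code, so the occurrence is aligned with a factor $\rho$ of $z$. Replacing it by the other side gives a word of $\langle Z\rangle$. This proves the claim.

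Now consider $B_c^*c\langle Z\rangle$ and $u,v\in B_c^*$. If neither word contains $c$, the claim applies. Otherwise, the common last symbol of $r$ and $r'$ contributes a common suffix containing $c$ to both sides. Words with the same suffix from the last $c$ onwards are syntactically equivalent. The last assertion is dual. □

**Theorem 3** *There is a variety $\mathbf J\subseteq\mathbf V\subseteq\mathbf R\vee\mathbf L$, defined by a single identity of omega-terms, such that $\mathbf W_m(\mathbf V)$ is undecidable for every $m\ge2$. All corners and intersection levels over $\mathbf V$ are decidable.*

*Proof:* Define $\mathbf V$ by the identity $(zx)^\omega z(yz)^\omega=(zx)^\omega(yz)^\omega$ for $\mathbf R\vee\mathbf L$ [3], together with

$$(abc)^\omega\,\kappa(\rho)=(abc)^\omega\,\kappa(\rho')\qquad\text{for every rule }\rho\to\rho',\tag{5}$$

$$\kappa({\vdash}\#q_0)\,(dab)^\omega=\kappa({\vdash}\#q_+)\,(dab)^\omega.\tag{6}$$

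Finitely many monoid identities are equivalent to their concatenation on disjoint sets of variables. Every $\mathcal R$-trivial monoid satisfies (5), and every $\mathcal L$-trivial monoid satisfies (6). Hence $\mathbf J\subseteq\mathbf V$. Corners and intersection levels are decidable by Proposition 1. Since $\mathbf J\subseteq\mathbf V$, enlarging the alphabet does not affect membership of a language in any level.

Let $n\in P_+$, and put $x=(abc)^\omega$ and $y=(dab)^\omega$. For every pseudoword $w$ over $B$, the variety **DA** satisfies $xw=xw\,(ab\,xw)^\omega$. Substituting $xw$ for $c$ in (5) shows that $\mathbf V$ satisfies $xw\kappa(\rho)=xw\kappa(\rho')$. As $z_n'\in Z_n$, it satisfies $x\kappa(z_n)=x\kappa(z_n')$. Dually, (6) gives $\kappa(z_n)y=\kappa(z_n')y$. By Lemma 7(2), $T(\langle z_n\rangle)\notin\mathbf W_2(\mathbf V)$.

Let $n\in P_-$, and put $L_1=\langle Z_n\rangle$ and $L_2=\langle\{z_n,z_n'\}\rangle$. Then $L_1\cap L_2=\langle z_n\rangle$. By Lemma 8, the language $B_c^*cL_1$ is a codeterministic monomial over $\mathbf J$. Its syntactic monoid is therefore $\mathcal L$-trivial, and by the same lemma it satisfies (5). So it lies in $\mathbf V$. Similarly, the syntactic monoid of $L_2dB_d^*$ is $\mathcal R$-trivial and satisfies (6), so it lies in $\mathbf V$. By Lemma 7(1), $T(\langle z_n\rangle)\in\mathbf W_2(\mathbf V)$.

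An algorithm for $\mathbf W_2(\mathbf V)$ would thus separate $P_+$ from $P_-$.

For the higher levels, we show for $m\ge2$ and any alphabet $B$ that $L\in\mathbf W_m(\mathbf V)$ if and only if $T(L)\in\mathbf W_{m+1}(\mathbf V)$. Both directions use Lemma 7 with the base $\mathbf W_m(\mathbf V)$. If $L\in\mathbf W_m(\mathbf V)$, it is a finite union of sets $L_1\cap L_2$ with $L_1\in\mathbf L_m(\mathbf V)$ and $L_2\in\mathbf R_m(\mathbf V)$. Then $B_c^*cL_1\in\mathbf L_m(\mathbf V)$ and $L_2dB_d^*\in\mathbf R_m(\mathbf V)$, so (1) of that lemma applies. Otherwise, there are $s\in\overline L$ and $t\notin\overline L$ over $B$ which are equal modulo $\mathbf W_m(\mathbf V)$, and (2) applies with $x=c$ and $y=d$. □

Many transfer theorems assume a separation or covering algorithm for the base. For join levels over prevarieties, this assumption does not help.

**Theorem 4** *There is a prevariety $\mathcal C$ with decidable covering such that $\mathbf W_2(\mathcal C)$ is undecidable.*

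*Proof:* Let $\tau(j)\in\mathbb N\cup\{\infty\}$ be $j+1$ plus the running time of the $j$-th Turing machine on the empty input, and let $B=\{a,b\}$. For $n\ge1$, let $\sim_n$ be the least congruence on $B^*$ which identifies $a^{n!}$ with $a^{2\cdot n!}$ and identifies all words with more than three $b$'s. We form two coarser equivalences by merging, for all $i,j\ge0$, the classes of the following words:

$$\lambda_n:\ \ ba^jbba^i\ \text{ and }\ ba^jba^{n!}ba^i,\qquad\qquad\mu_n:\ \ a^iba^jbb\ \text{ and }\ a^iba^jba^{\min(\tau(j),n)!}b.$$

Since $\tau(j)>j$, each merged class consists of exactly two $\sim_n$-classes. Moreover, $\lambda_n$ is a right congruence and $\mu_n$ is a left congruence. Therefore the following sets are the classes of a computable congruence $\theta_n$ of finite index on $\{a,b,c,d\}^*$:

- the $\sim_n$-classes;
- the sets $B_c^*cK$ for the $\lambda_n$-classes $K$;
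- the sets $KdB_d^*$ for the $\mu_n$-classes $K$;
- the set of words containing both $c$ and $d$.

Each $\theta_{n+1}$ refines $\theta_n$. Let $\mathcal C$ consist of the languages saturated by some $\theta_n$.

Given $\varphi$, choose $n$ such that $\varphi(a^{n!})$ is idempotent, and let $n'\ge n$. Then $\varphi$ is constant on every $\sim_n$-class with at most three $b$'s, and the remaining class does not depend on $n$. Every merged class of level $n$ contains a merged class of level $n'$ which meets both of its parts. Hence every $\theta_n$-class contains a $\theta_{n'}$-class with the same image under $\varphi$. The pointlike sets are therefore the subsets of the images of the $\theta_n$-classes, and covering is decidable.

Let $s=ba^jbb$. If $\tau(j)<n$ for some $n$, then the $\lambda_n$-class and the $\mu_n$-class of $s$ intersect in $\{s\}$. So $T(\{s\})\in\mathbf W_2(\mathcal C)$ by Lemma 7(1). If $\tau(j)=\infty$, then $t=ba^jba^\omega b$ satisfies $cs\equiv_{\mathcal C}ct$ and $sd\equiv_{\mathcal C}td$. So $T(\{s\})\notin\mathbf W_2(\mathcal C)$ by Lemma 7(2). This reduces the halting problem to membership in $\mathbf W_2(\mathcal C)$. □

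We do not know whether the base in Theorem 4 can be chosen to be a variety of monoids.

## 8 Applications

By Theorem 3, the homomorphism $\eta$ in Theorem 1 cannot be found effectively for all decidable bases. We now give two families of bases for which the characterizations become algorithms. By Proposition 1(2), it suffices to decide the first join level.

### 8.1 Finite Bases

**Corollary 1** *All join levels over a finite prevariety are decidable. The same holds over every variety generated by a finite monoid.*

*Proof:* Let $\mathcal C=\mathcal C_\eta$, and apply Proposition 2 to $\varphi\times\eta$. Ladders are paths in a finite graph whose vertices record $g_i$, $h_i$, and the two partial products. So the existence of an unbalanced ladder is a reachability question. For the variety generated by $N$, take for $\eta$ the product of the finitely many homomorphisms $A^*\to N$, restricted to its image. □

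### 8.2 Successor, Modular, and Group Predicates

Let $\mathcal G$ be a prevariety of group languages. Let $\mathrm{BPol}(\mathcal G)$ be the Boolean closure of the monomials over $\mathcal G$. Define $\mathrm{BPol}(\mathcal G^+)$ in the same way, but also allow the language $\{1\}$ as a factor. For trivial $\mathcal G$, these are the piecewise testable languages and the languages of dot-depth one. The hierarchies over the two bases exhaust two-variable first-order logic with the order and with predicates testing prefixes for membership in languages of $\mathcal G$, without and with successor, respectively [15, 17].

Let $\mathcal C$ be one of these bases. We write $u\preceq v$ if $puq\in\overline L$ implies $pvq\in\overline L$ for all $p,q$ and all of its defining monomials $L$. This is a closed preorder compatible with multiplication, and $u\preceq v\preceq u$ implies $u\equiv_{\mathcal C}v$. The characterization of polynomial closure [14, 16] gives

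$$e\preceq ewe\qquad\text{whenever }w\equiv_{\mathcal G}1.\tag{7}$$

Here $e$ is any idempotent pseudoword for $\mathrm{BPol}(\mathcal G)$, and any nonempty one for $\mathrm{BPol}(\mathcal G^+)$. For $z\equiv_{\mathcal G}1$ we obtain $z^\omega\preceq z^{\omega+1}\preceq z^{\omega+n!}$, and in the limit $z^{\omega+1}\equiv_{\mathcal C}z^\omega$. So $\mathcal C$ is $\mathcal H$-cancellative by Lemma 6.

Let $F=\{1\}$ for $\mathrm{BPol}(\mathcal G)$, and let $F$ be the set of idempotents of $\varphi(A^+)$ for $\mathrm{BPol}(\mathcal G^+)$.

**Proposition 4** *The homomorphism $\varphi$ is a $\mathbf W_2(\mathcal C)$-morphism if and only if it satisfies (U) modulo $\mathcal C$ and the following condition. For all $p,q\in M$, all $e,f\in F$, and all $\mathcal G$-pairs $(a,b)$, the elements $\sigma=eaf$ and $\tau=ebf$ satisfy*

$$p\sigma\mathrel{\mathcal R}p\mathrel{\mathcal R}p\tau\ \text{ and }\ \sigma q\mathrel{\mathcal L}q\mathrel{\mathcal L}\tau q\quad\Longrightarrow\quad p\sigma q=p\tau q.\tag{8}$$

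*Proof:* Let $\varphi$ be a $\mathbf W_2(\mathcal C)$-morphism, and assume the premise of (8). Lift $e,f$ to idempotents $\hat e,\hat f$ for which (7) holds. Lift $\sigma,\tau$ to $S,T\in\hat e\widehat{A^*}\hat f$ with $S\equiv_{\mathcal G}T$. Choose $z,z'$ with $p\varphi(Sz)=p=p\varphi(Tz')$. After replacing $z$ by $z(Sz)^{\omega-1}$, we have $Sz\equiv_{\mathcal G}1$. For $x=(SzTz')^\omega$ we claim

$$xS\preceq xT\preceq xSzT\preceq xS.$$

The middle step is (7) at $\hat e$. In each outer step, the left side is a prefix of the right side, both end in $\hat f$, and they agree modulo $\mathcal G$. So these steps are (7) at $\hat f$. Thus $xS\equiv_{\mathcal C}xT$ and $p\varphi(x)=p$. Dually, there is $y$ with $Sy\equiv_{\mathcal C}Ty$ and $\varphi(y)q=q$. Lemma 2(2) gives $p\sigma q=p\tau q$.

For the converse, we verify (E) and apply Theorem 2. Let $xs\equiv_{\mathcal C}xt$ and $sy\equiv_{\mathcal C}ty$ with $s\ne t$. Then $s\equiv_{\mathcal G}t$. Put $X=(sx)^\omega$ and $Y=(ys)^\omega$. Lemma 2(1) gives

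$$xw\equiv_{\mathcal C}xs\ \Rightarrow\ \varphi(Xw)\mathrel{\mathcal R}\varphi(X),\qquad wy\equiv_{\mathcal C}sy\ \Rightarrow\ \varphi(wY)\mathrel{\mathcal L}\varphi(Y).\tag{9}$$

For $\mathrm{BPol}(\mathcal G)$, condition (8) now yields $\varphi(XsY)=\varphi(XtY)$.

Let $\mathcal C=\mathrm{BPol}(\mathcal G^+)$ and $k=|M|$. Pseudowords which are equal modulo $\mathcal C$ have the same finite prefixes and suffixes. Every word of length $k$ has a prefix whose image is fixed on the right by an element of $F$, and dually for suffixes. Moving such a prefix into $p$ and such a suffix into $q$, we see that (8) also holds for

$$\sigma=\varphi(w_1Sw_2),\quad\tau=\varphi(w_1Tw_2)\qquad\text{with }|w_1|=|w_2|=k\text{ and }S\equiv_{\mathcal G}T.\tag{10}$$

If neither $s$ nor $t$ is a word shorter than $2k$, then $\varphi(s),\varphi(t)$ have this form, and we are done by (9).

Otherwise, let $r$ be the shorter of the two. Comparing prefixes and suffixes shows that the other one equals $rz=z'r$ for nonempty $z,z'$. For all $j$ we have $rz^j=z'^jr$, $xrz^j\equiv_{\mathcal C}xs$, and $z'^jry\equiv_{\mathcal C}sy$. The pseudowords $X$ and $Y$ are infinite. Since $Xr\equiv_{\mathcal C}Xz'^kr$, the suffix $w_1$ of length $k$ of $X$ is a suffix of $z'^k$. Dually, the prefix $w_2$ of length $k$ of $Y$ is a prefix of $z^k$.

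Write $X=X_0w_1$ and $Y=w_2Y_0$, where $X_0$ begins with $X$ and $Y_0$ ends with $Y$. Both $sw_2$ and $tw_2$ are prefixes of $rz^{k+1}$, and both $w_1s$ and $w_1t$ are suffixes of $z'^{k+1}r$. By (9), the premise of (8) holds for $p=\varphi(X_0)$, $q=\varphi(Y_0)$, and the elements (10) with $S=s$ and $T=t$. Hence $\varphi(XsY)=\varphi(XtY)$. □

**Corollary 2** *If separation is decidable for $\mathcal G$, then all join levels over $\mathrm{BPol}(\mathcal G)$ and over $\mathrm{BPol}(\mathcal G^+)$ are decidable.*

*Proof:* Both bases are decidable under this assumption [18]. Condition (U) characterizes the unambiguous polynomial closure of the base, and it is decidable whenever the base is [17]. Condition (8) can be checked once the $\mathcal G$-pairs are known. □

Separation is decidable for the trivial class, for the languages defined by length modulo an integer, for the languages of abelian groups, and for all group languages [6, 19]. Corollary 2 therefore covers the join levels inside $\mathrm{FO}^2[<,+1]$, $\mathrm{FO}^2[<,\mathrm{MOD}]$, and $\mathrm{FO}^2[<,+1,\mathrm{MOD}]$, and their analogues with abelian or arbitrary group predicates. For trivial $\mathcal G$, the case without successor is the decidability theorem of [9], and the first level with successor is closely related to the result of [4].
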